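# Stability criterion for the steady-state decohered cluster state and proof of its instability to strong-to-weak spontaneous symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady states of open quantum systems can carry mixed-state symmetry-protected topological (SPT) order, but it is unclear which perturbations this order survives. Shah et al. constructed a parent Lindbladian for the decohered cluster state. From numerics and a solvable family, they conjectured that weak symmetric perturbations generically cause strong-to-weak spontaneous symmetry breaking (SW-SSB). We prove this conjecture on a ring, with SW-SSB defined by the fidelity correlator, and identify all exceptions. The perturbation may be any translation-invariant, finite-range, symmetric Lindbladian of small strength $\lambda$, including Hamiltonian terms. Its effect is decided by an explicit rate $\Gamma$, which is of order $\lambda$, of order $\lambda^2$, or zero. If $\Gamma=0$, the SPT order is stable. If $\Gamma>0$, each charge sector mixes in a time logarithmic in the system size, and its unique steady state has SW-SSB. The string order parameter then approaches the universal form $e^{-2\sqrt\Gamma s}$, where $s$ is the string length.

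## 1 Introduction

A symmetry of a mixed state can be strong, holding for every member of the ensemble, or weak, holding only on average. Combining the two gives SPT phases with no pure-state counterpart [1, 2], of which the decohered cluster state is the simplest example. A strong symmetry can also break spontaneously to a weak one [3–5]. Which of these orders can be a stable property of a steady state?

Shah et al. [6] posed this question for a parent Lindbladian of the decohered cluster state. They found SW-SSB numerically for several perturbations, and analytically for a family that maps to free fermions. They conjectured that this outcome is generic. They also found a perturbation that preserves the order, and asked for all such perturbations.

Later work gave further evidence for the instability [7] and studied perturbations that preserve an absorbing state [8]. Heralded noise is known to allow a stable phase [9]. There are also general arguments linking fast relaxation to SW-SSB [10, 11]. To our knowledge, the conjecture has not been proved beyond special perturbations. The parent Lindbladian is gapless, so stability theorems for rapidly mixing systems [12, 13] do not apply to it.

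The classical part of the dynamics is dual to the voter model [14]. With independent pair creation it is exactly solvable, and the square-root law for the defect density is known in that case [15, 16]. Other classical perturbations have been studied by field theory [17] and through scaling limits [18]. These results do not cover coherent perturbations or the fidelity correlator.

Here we determine the fate of the SPT order under every sufficiently weak, translation-invariant, finite-range symmetric Lindbladian added to the parent. The order survives exactly when the perturbation leaves the defect-free subspace invariant. In all other cases we prove rapid mixing, SW-SSB and a universal scaling form.

Section 2 recalls the state and its order parameters. Section 3 defines the model and states the theorem. Section 4 derives the steady-state properties from one contraction estimate, and Section 5 discusses what remains open. The appendices prove the contraction estimate and the scaling form.

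## 2 Decohered cluster state

### 2.1 Dual perspective and symmetry

Consider a ring of $2N$ qubits, where cell $k\in\mathbb Z_N$ contains qubits $2k$ and $2k+1$. As in Ref. [6], we conjugate everything by controlled-$Z$ gates on all neighboring pairs. This preserves locality and both symmetries.

In this frame, $X_k,Z_k$ act on qubit $2k$ and $\bar X_k,\bar Z_k$ act on qubit $2k+1$. The strong symmetry is $S=\prod_kX_k$ and the weak symmetry is $W=\prod_k\bar X_k$. Define

$$n_k=\tfrac12(1-X_k),\qquad U_k=Z_kZ_{k+1},\qquad \Pi=\prod_k(1-n_k),\qquad \rho_0=2^{-N}\Pi. \tag{1}$$

Cell $k$ holds a *defect* if $n_k=1$. The decohered cluster state is $\rho_0$. We write $\rho(A)=\mathrm{Tr}[\rho A]$.

### 2.2 Order parameters

The strong-string operator and its order parameter are

$$S_{ab}=X_{a+1}\cdots X_b,\qquad C_{\rm I}(s)=\rho(S_{0s}), \tag{2}$$

with $S_{aa}=1$ and $S_{ba}=S_{ab}$. The string that detects the trivial phase is $\bar Z_aS_{ab}\bar Z_b$.

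Let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. The fidelity correlator [4] is

$$f(O)=F(\rho,O\rho O^\dagger)=\|\sqrt\rho\,O\sqrt\rho\|_1. \tag{3}$$

A strongly symmetric state has SW-SSB if $f(Z_xZ_y)$ stays bounded away from zero at large separation while ordinary charged correlators decay.

## 3 Parent Lindbladian and its perturbations

### 3.1 The model

Let $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The parent Lindbladian of Ref. [6] is

$$\mathcal L_{\mathcal C}=\sum_k\mathcal L_k^0,\qquad \mathcal L^0_k=\mathcal D[L_k]+\mathcal D[\bar X_k]+\mathcal D[\bar Z_k],\qquad L_k=\bar X_kU_kn_k. \tag{4}$$

Its defects hop to the right and annihilate in pairs. We study

$$\mathcal L_\lambda=\mathcal L_{\mathcal C}+\lambda\mathcal V,\qquad \mathcal V=\sum_k\mathcal V_k,\qquad \mathcal V_k=-i[H_k,\cdot\,]+\sum_\alpha\mathcal D[K_{k\alpha}]. \tag{5}$$

The $\mathcal V_k$ are translates of one fixed term, supported on the cells $I_k=\{k,\dots,k+R\}$ with $R\ge1$. The operators $H_k$ and $K_{k\alpha}$ commute with $S$, and $\mathcal V$ commutes with conjugation by $W$.

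### 3.2 Defect creation rate

For a set $D$ of an even number of cells, let $Z_D=\prod_{k\in D}Z_k$. Let $m(D)$ be the least number of factors $U_k$ whose product is $Z_D$. For a pair of defects, this is their separation. We also regard $m$ as an operator that is diagonal in the defect configuration. Define

$$\Gamma_1=\sum_\alpha\mathrm{Tr}\big[m\,K_{0\alpha}\rho_0K_{0\alpha}^\dagger\big]. \tag{6}$$

This vanishes exactly when every jump operator preserves the range of $\Pi$.

Defects can also be created coherently. Let $Q=\sum_k(iH_k+\frac12\sum_\alpha K_{k\alpha}^\dagger K_{k\alpha})$ and expand

$$(1-\Pi)Q\Pi=\sum_{D\ne\emptyset}\sum_{\bar P}b_{D\bar P}\,Z_D\bar P\,\Pi, \tag{7}$$

where $\bar P$ runs over Pauli strings on the odd qubits. Let $w(\bar P)$ count the operators $\bar X_k,\bar Z_k$ that anticommute with $\bar P$. Set

$$\kappa_{D\bar P}=\frac{|D|}2+2w(\bar P),\qquad \Gamma_2=\frac2N\sum_{D\neq\emptyset}\sum_{\bar P}\frac{m(D)\,|b_{D\bar P}|^2}{\kappa_{D\bar P}}. \tag{8}$$

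By locality, $\Gamma_2$ is independent of $N$ for large $N$. Finally, let

$$\Gamma=\begin{cases}\lambda\Gamma_1,&\Gamma_1>0,\\ \lambda^2\Gamma_2,&\Gamma_1=0.\end{cases} \tag{9}$$

Thus $\Gamma=0$ if and only if the dynamics preserves the defect-free subspace.

### 3.3 Stability criterion

**Theorem 1.** For every $\mathcal V$ as above there are constants $\lambda_0,c,C>0$ such that the following holds for $0<\lambda<\lambda_0$ and all $N\ge N_0(\lambda)$.

**(I)** If $\Gamma=0$, the sector $S=+1$ has a unique steady state $\rho$. It is defect-free, so $C_{\rm I}(s)=1$ and $f(Z_xZ_y)=0$ for $x\neq y$. Moreover,

$$\|e^{t\mathcal L_\lambda}\rho_0-\rho\|_1+\|e^{t\mathcal L_{\mathcal C}}\rho-\rho_0\|_1\le CNe^{-t}.$$

Hence $\rho$ and $\rho_0$ are in the same phase in the sense of two-way fast symmetric driving [6, 19].

**(II)** If $\Gamma>0$, each sector $S=\pm1$ has a unique steady state $\rho$, with the following properties.

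(a) Every state $\omega$ in the sector obeys $\|e^{t\mathcal L_\lambda}\omega-\rho\|_1\le CNe^{-\Gamma t}$.

(b) Let cells $a,b$ be at distance $s$. Let $O_a,O_b$ have norm at most one and be supported within distance $s/4$ of $a,b$, respectively. Then

$$|\rho(O_aS_{ab}O_b)|+|\rho(O_aO_b)-\rho(O_a)\rho(O_b)|\le C\Gamma^{-1}e^{-c\Gamma s}.$$

(c) There are $f_0(\lambda)>0$ and $d_0(\lambda)$, independent of $N$, such that $f(Z_xZ_y)\ge f_0$ whenever $x$ and $y$ are at distance at least $d_0$.

(d) For $1\le s\le N/4$,

$$\big|C_{\rm I}(s)-e^{-2\sqrt\Gamma s}\big|\le C\,\Gamma^{1/4}\min(1,\sqrt\Gamma s).$$

In particular, the defect density is $\sqrt\Gamma\,[1+O(\Gamma^{1/4})]$.

The table applies the theorem to perturbations from Ref. [6]. The interpolation studied there takes the form (5) after a rescaling of time.

| Perturbation in Ref. [6] | Defect-creating term, dual frame | $\Gamma$ | String length scale |
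|---|---|---|---|
| $\tilde{\mathcal L}_{\mathcal C}$, or jumps $L_x$ | jump $\bar X_kU_k$ | $\lambda$ | $1/(2\sqrt\lambda)$ |
| Jumps $L_{zz}$ | jump $U_k$ | $\lambda$ | $1/(2\sqrt\lambda)$ |
| Hamiltonian $H_{zz}$ | $H_k=U_k$ | $2\lambda^2$ | $1/(2\sqrt2\,\lambda)$ |
| Jumps $\tilde L_0$ and $\tilde L_1$ | none | $0$ | infinite |

## 4 Perturbed steady states and strong-to-weak SSB

We assume $\Gamma>0$ until Section 4.4.

### 4.1 Mixing time

Call $X_k,\bar X_k,\bar Z_k$ the *fast generators* of cell $k$, and call $U_k$ a *slow generator*. The generators inside an interval $I$ generate all Pauli strings on $I$ that commute with $S$. For a generator $P$, define

$$\delta_PA=PAP-A,\qquad |A|=\max_P\|\delta_PA\|. \tag{10}$$

This seminorm is a symmetric variant of the oscillator norm [20] and the quantum Lipschitz constant [21].

The twirl $\mathcal T_I=\prod_{P\subset I}(1+\delta_P/2)$ makes an operator commute with every $S$-symmetric operator on $I$. Therefore $\mathcal K^\dagger\mathcal T_I=0$ for any strongly symmetric Lindbladian $\mathcal K$ on $I$, and

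$$\|A-\mathcal T_IA\|\le2|I|\max_{P\subset I}\|\delta_PA\|,\qquad \|\mathcal K^\dagger A\|\le\|\mathcal K^\dagger\|\,\|A-\mathcal T_IA\|. \tag{11}$$

**Proposition 2.** Under the hypotheses of Theorem 1(II), every operator $A$ satisfies

$$|e^{t\mathcal L_\lambda^\dagger}A|\le Ce^{-\Gamma t}|A|. \tag{12}$$

The proof is in Appendices A–D. The parent dynamics makes defects dilute and makes observables insensitive to their precise positions. The perturbation can then be replaced by pair creation at rate $\Gamma$ together with a change of the hopping rate. That model contracts $|A|$ explicitly.

When $I$ is the whole ring, the range of $\mathcal T_I$ is spanned by $1$ and $S$. Two states in the same sector agree on this range. Since $|A|\le2\|A\|$, Eqs. (11) and (12) give uniqueness and part (a).

### 4.2 Mixed-state SPT order

We combine Eq. (12) with a light-cone bound, in the manner of Ref. [12]. Let $B_x,B_y$ be the intervals of radius $r$ around cells $x,y$. Call $A$ *neutral* if it commutes with all generators inside $B_x$ and $B_y$. Let $\mathcal L_{\rm cut}$ be $\mathcal L_\lambda$ without the terms $\mathcal L_k^0+\lambda\mathcal V_k$ for which $I_k$ contains $x$ or $y$.

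Let $A_t=e^{t\mathcal L_\lambda^\dagger}A$. Terms that do not touch $P$ commute with $\delta_P$ and generate contractions. The others are bounded by Eq. (11). Hence

$$\|\delta_PA_t\|\le\|\delta_PA\|+C\int_0^t\max_{P'}\|\delta_{P'}A_u\|\,du,$$

where $P'$ lies within distance $R+1$ of $P$. For neutral $A$ and $P$ near $x$ or $y$, iteration gives $\|\delta_PA_t\|\le Ce^{-cr}\|A\|$ for $t\le cr$. For later times we use Eq. (12). Duhamel's formula and Eq. (11) then give, for all $t$,

$$\|A_t-e^{t\mathcal L_{\rm cut}^\dagger}A\|\le\int_0^\infty\|(\mathcal L_\lambda-\mathcal L_{\rm cut})^\dagger A_u\|\,du\le\epsilon_r\|A\|,\qquad \epsilon_r=C\Gamma^{-1}e^{-c\Gamma r}. \tag{13}$$

Evaluate this in the state $\omega_\pm=4^{-N}(1\pm S)$ and let $t\to\infty$. Both $\omega_\pm$ and $\mathcal L_{\rm cut}$ are invariant under conjugation by $Z_xZ_y$. Every neutral $A$ therefore obeys

$$|\rho(A)-\rho(Z_xZ_yAZ_xZ_y)|\le2\epsilon_r\|A\|. \tag{14}$$

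For part (b), place $x$ and $y$ at the midpoints of the two arcs between $a$ and $b$, and take $r=s/4-O(1)$. The operator $O_aS_{ab}O_b$ is neutral and anticommutes with $Z_xZ_y$, so its expectation is at most $\epsilon_r$ in modulus.

Under $\mathcal L_{\rm cut}$, the operators $O_a$ and $O_b$ evolve independently on disjoint arcs, and $\omega_\pm$ factorizes over these arcs. Equation (13) then bounds their connected correlator by $3\epsilon_r$. This proves (b).

The state $\rho$ commutes with $S$, and by uniqueness also with $W$. Charged operators thus have zero mean, and (b) excludes ordinary long-range order for both symmetries.

### 4.3 Strong-to-weak SSB

We use three standard properties of $F$ on positive operators. It is monotone in each argument, it is subadditive in each argument, and $F(\rho,\sigma)\le\sqrt{\mathrm{Tr}\rho\,\mathrm{Tr}\sigma}$. Also, $f$ is a seminorm with $f(O^\dagger)=f(O)$.

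**Step 1: some charged pair has a nonzero correlator.** Fix $r=r(\lambda)$ with $\epsilon_r\le1/2$, and take $x,y$ far apart compared with $r$. Let $\mathcal T=\mathcal T_{B_x}\mathcal T_{B_y}$. This averages over a group $\mathcal G$ of Pauli strings whose size depends only on $r$.

Since $\mathcal TA$ is neutral for every $A$, Eq. (14) gives $\|\mathcal T\rho-Z_xZ_y(\mathcal T\rho)Z_xZ_y\|_1\le1$. The Fuchs–van de Graaf inequality and subadditivity, used as in stability arguments for SW-SSB [4], yield

$$\tfrac12\le F\big(\mathcal T\rho,\,Z_xZ_y(\mathcal T\rho)Z_xZ_y\big)\le\sum_{P\in\mathcal G}f(Z_xZ_yP). \tag{15}$$

So there are $S$-odd Pauli strings $P_x$ on $B_x$ and $P_y$ on $B_y$ with $f(P_xP_y)\ge1/(2|\mathcal G|)$.

**Step 2: jump operators can be removed.** Let $L$ be any jump operator of $\mathcal L_{\mathcal C}$. We claim that, for $\|O\|\le1$,

$$f(OL)\le C\sqrt{f(O)},\qquad f(L^\dagger O)\le C\sqrt{f(O)}. \tag{16}$$

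Put $\mathcal J\rho=L\rho L^\dagger$ and $\mathcal L'=\mathcal L_\lambda-\mathcal J$. The maps $e^{u\mathcal L'}$ are completely positive and do not increase the trace. Stationarity gives

$$\rho=e^{t\mathcal L'}\rho+\int_0^te^{u\mathcal L'}\mathcal J\rho\,du.$$

By locality, $\mathcal L'\mathcal J\rho=[\mathcal L_\lambda,\mathcal J]\rho-\mathcal J^2\rho$ has trace norm at most $C$. The integrand is thus within $Cu$ of $\mathcal J\rho$. It follows that $L\rho L^\dagger\le\rho/t+\sigma$ for some $\sigma\ge0$ with $\mathrm{Tr}\,\sigma\le Ct$. Therefore $f(OL)\le t^{-1/2}f(O)+\sqrt{Ct}$. Optimizing over $t$ and taking adjoints proves Eq. (16).

**Step 3: reduction to single-site operators.** Let $x'=x+r+1$. Let $\mathcal O_k$ be the space of $S$-odd operators on the even qubits of cells $k,\dots,x'$ that commute with $Z_{x'}$. The space $\mathcal O_{x'}$ is spanned by $Z_{x'}$.

Put $\ell_k=\bar X_kL_k=Z_kn_k\otimes Z_{k+1}$. For $O\in\mathcal O_{k+1}$, the operators $O$, $O\ell_k$, $\ell_k^\dagger O$ and $\ell_k^\dagger O\ell_k$ equal

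$$1\otimes O,\qquad Z_kn_k\otimes OZ_{k+1},\qquad n_kZ_k\otimes Z_{k+1}O,\qquad n_k\otimes Z_{k+1}OZ_{k+1}.$$

These span $\mathcal O_k$. The jumps $\bar X_k,\bar Z_k$ generate all operators on the odd qubits.

By induction, and by the same argument at $y'=y+r+1$, the product $P_xP_y$ is a linear combination of operators $M_1^\dagger Z_{x'}Z_{y'}M_2$. Here $M_1,M_2$ are products of jump operators. The number of terms, their lengths and their coefficients are bounded in terms of $r$. Repeated use of Eq. (16) gives $f(P_xP_y)\le C_r\,f(Z_{x'}Z_{y'})^{\gamma_r}$ with $\gamma_r>0$. Together with Step 1, this proves (c).

Part (d) is proved in Appendix E.

### 4.4 Stability when no defects are created

Now let $\Gamma=0$. All jumps $K$ of $\mathcal L_\lambda$, and its no-jump evolution, preserve the range of $\Pi$. Hence

$$\mathcal L_\lambda^\dagger\Pi=\sum_K(1-\Pi)K^\dagger\Pi K(1-\Pi)\ge0.$$

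So $e^{t\mathcal L_\lambda^\dagger}\Pi$ increases to a conserved operator $\Pi_\infty$ with $\Pi\le\Pi_\infty\le1$.

Let $p$ be the lowest eigenvalue of $\Pi_\infty$ in the sector $S=+1$. Any eigenvector $\psi$ with this eigenvalue satisfies

$$0=\langle\psi|\mathcal L_\lambda^\dagger(\Pi_\infty-p)|\psi\rangle=\sum_K\langle K\psi|(\Pi_\infty-p)|K\psi\rangle.$$

The eigenspace is therefore invariant under every $L_k$. For $k=1,\dots,N-1$ in turn, apply $L_k$ unless it annihilates the current vector. The result is nonzero and has no defects in these cells. By parity it has none in cell $N$. Thus $p=1$, and every steady state in this sector is defect-free.

On the range of $\Pi$, the generator acts only on the odd qubits. It equals $\sum_k(\mathcal D[\bar X_k]+\mathcal D[\bar Z_k])$ plus local Lindbladians of size $O(\lambda)$. For $P=\bar X_k$ or $\bar Z_k$, we have $\mathcal D[P]^\dagger\delta_PA=-2\delta_PA$. Only $O(1)$ perturbing terms fail to commute with $\delta_P$, and Eq. (11) bounds them. Hence $\frac d{dt}|A_t|\le-(2-C\lambda)|A_t|$ for the restricted dynamics.

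Arguing as in Section 4.1, both at the given $\lambda$ and at $\lambda=0$, we obtain uniqueness and the two bounds in (I).

## 5 Discussion

Theorem 1 reduces the stability of this steady-state SPT order to a finite calculation on the local terms of the perturbation. At fixed range, $\Gamma_1>0$ on an open dense set of perturbations, so SW-SSB is generic. To leading order, the defect density and string correlator depend on the perturbation only through $\Gamma$.

The theorem has several limits. The threshold $\lambda_0$ depends on $\mathcal V$, and our lower bound $f_0(\lambda)$ is not intended to be sharp. We do not treat the Rényi-2 correlators used as proxies in Ref. [6], or the sector $S=-1$ when $\Gamma=0$. We also take a large ring at fixed $\lambda$, which differs from the open-chain finite-size scaling studied there.

The proof uses the diffusive motion of defects in Eq. (4). It does not exclude a stable one-dimensional phase for a more elaborate parent Lindbladian, and Gács's fault-tolerant automaton [22] suggests that one may exist. Sections 4.1 and 4.2, and Step 1 of Section 4.3, use only locality, symmetry and Eq. (12). They therefore give a sufficient condition for SW-SSB in other chains.

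## Appendix A: Smoothing of observables

In this appendix we show that evolved observables vary slowly with the defect positions. Appendices A and B adapt the coupling and duality of the voter model [14] to the quantum dynamics.

### A.1 Conventions

Let $\Gamma>0$ and $T=M/\Gamma$, where the constant $M\ge1$ is chosen in Appendix D. Write $\langle t\rangle=1+t$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $\mathcal V$ and $M$. All times are at most $T$, so

$$\lambda^2\lesssim\Gamma\lesssim\lambda,\qquad \Gamma\lesssim\langle t\rangle^{-1},\qquad\lambda\lesssim\langle t\rangle^{-1/2}. \tag{A1}$$

Write $\nabla_k=\delta_{U_k}=\mathcal D[U_k]^\dagger$, and define the Heisenberg-picture terms

$$G_k^0=\mathcal L_k^{0\dagger},\qquad G_k=G_k^0+\lambda\mathcal V_k^\dagger,\qquad G_k'=(1+v)G_k^0+\Gamma\nabla_k.$$

The number $v=O(\lambda)$ is fixed in Appendix C, and we may assume $|v|\le1/2$. A *hybrid evolution* is generated by $\sum_kG_k(t)$, where each $G_k(t)\in\{G_k,G_k'\}$ is piecewise constant in time. The true evolution, generated by $G=\sum_kG_k$, is a special case.

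Let $h_k(A)$ be the maximum of $\|\delta_PA\|$ over the fast generators of cell $k$, and let $h=\max_kh_k$. Let $E_I$ be the twirl over the fast generators in $I$. It dephases the defects and depolarizes the odd qubits, and $\|A-E_IA\|\le\frac32\sum_{k\in I}h_k(A)$. Finally, set

$$\mu(A)=\max_k\|\nabla_kA-X_{k+1}\nabla_{k+1}A\|.$$

We use three elementary tools.

*Duhamel bound.* Suppose $\dot B=\mathcal KB-\kappa B+Y$, where $\mathcal K$ is a sum of generators of contraction semigroups. Then $\frac d{dt}\|B\|\le-\kappa\|B\|+\|Y\|$, as an upper right derivative.

*Gronwall bound.* Let $\varphi_t$ be a multiple of $1$ or of $\langle t\rangle^{-1/2}$. For continuous $y_t\ge0$,

$$y_t\lesssim\varphi_t+\lambda\int_0^t\langle t-s\rangle^{-1/2}y_s\,ds\quad\Longrightarrow\quad y_t\lesssim\varphi_t. \tag{A2}$$

Indeed, the integral operator has norm $O(\beta^{-1/2})$ for the norm $\sup_t|y_t|/(\varphi_te^{\beta\lambda^2t})$. Take $\beta$ to be a large constant and use $\lambda^2T\lesssim1$.

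*Random walks.* Consider independent walkers that hop in one direction at rate one, stopped at their first collision. For two walkers the gap is a martingale. If it starts at one, their survival probability is $O(\langle t\rangle^{-1/2})$. For three walkers with gaps $r_1,r_2$, the three possible hops change $r_1r_2$ by $-r_2$, $r_2-r_1-1$ and $r_1$. So $r_1r_2+t$ is a martingale until the collision. For bounded initial gaps, the survival probability $p_3$ therefore obeys

$$\mathbb E[r_1r_2]\lesssim1,\qquad\int_0^\infty p_3\,dt\lesssim1,\qquad p_3(t)\lesssim\langle t\rangle^{-1}. \tag{A3}$$

On the ring we also stop a walk once it has moved $N/10$ cells. The probability that this happens before time $T$ decays superexponentially in $N$. These contributions are absorbed into the stated bounds for $N\ge N_0(\lambda)$.

### A.2 Evolution of gradients

Let $P$ be a fast generator of cell $k$. The map $\delta_P$ commutes with every $G_l^0$ and $G_l'$. On operators that anticommute with $P$, one dissipator in $G_k^0$ acts as a scalar. For $P=X_k$ it is $\mathcal D[L_k]^\dagger=-1/2$, and otherwise it is $\mathcal D[P]^\dagger=-2$. The Duhamel bound and Eq. (11) give

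$$\tfrac d{dt}h_k(A_t)\le-\tfrac14h_k(A_t)+C\lambda\,\chi_k(t)\,|A_t|. \tag{A4}$$

Here $\chi_k(t)=0$ if all terms with $k\in I_l$ are primed, and $\chi_k(t)=1$ otherwise.

Next define $\tau_aA=Z_aAZ_a$ and the unital completely positive map

$$\Psi_kA=(1-n_k)A(1-n_k)+n_kU_kAU_kn_k.$$

If $A=E_{\{k\}}A$, then $G_k^0A=(\Psi_k-1)A=n_k\nabla_kA$. For general $A$, these equalities hold up to $O(h_k(A))$. Direct multiplication gives

$$\tau_k\Psi_k=\Psi_k\tau_{k+1},\qquad\tau_a\Psi_k=\Psi_k\tau_a\quad(a\ne k).$$

For $a<b<c$, let $\Delta_{ab}=\tau_a-\tau_b$ and $\Delta_{abc}=\Delta_{ab}\Delta_{bc}$. Write $\mathbf a$ for either index list, and $\mathbf a+\mathbf e_i$ for the list with its $i$th entry increased by one. The map $\Delta_{\mathbf a}$ commutes with $G_l^0$ for $l\notin\mathbf a$. It commutes with $G_l(t)$ when $I_l$ avoids $\mathbf a$. Therefore

$$\tfrac d{dt}\|\Delta_{\mathbf a}A_t\|\le\sum_i\big(\|\Delta_{\mathbf a+\mathbf e_i}A_t\|-\|\Delta_{\mathbf a}A_t\|\big)+C\big(h(A_t)+\lambda|A_t|\big).$$

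The sum is the generator of independent right-moving walkers, and $\Delta_{\mathbf a}$ vanishes when two of them collide. With $p_{\mathbf a}$ their survival probability,

$$\|\Delta_{\mathbf a}A_t\|\le\mathbb E\|\Delta_{\mathbf a(t)}A\|+C\int_0^tp_{\mathbf a}(t-s)\big(h(A_s)+\lambda|A_s|\big)ds. \tag{A5}$$

**Lemma 3.** Every hybrid evolution satisfies

(a) $|A_t|\lesssim\min\big(|A|,\ \langle t\rangle^{-1/2}\|A\|\big)$;

(b) $h(A_t)\lesssim(e^{-t/4}+\lambda)|A|$;

(c) $\mu(A_t)\lesssim\langle t\rangle^{-1/4}|A|$.

*Proof.* We have $\|\Delta_{k,k+1}A\|=\|\nabla_kA\|$ and $\|\Delta_{ab}A\|\le\min((b-a)|A|,2\|A\|)$. Insert the integrated form of Eq. (A4) into Eq. (A5) for two walkers. This gives the hypothesis of Eq. (A2) for $y_t=|A_t|$, with either $\varphi_t=|A|$ or $\varphi_t=\langle t\rangle^{-1/2}\|A\|$. Part (a) follows, and Eq. (A4) then gives (b).

For three walkers, $\|\Delta_{abc}A\|\le2\min(r_1,r_2)|A|$. By Cauchy–Schwarz, $\mathbb E\min(r_1,r_2)\le(p_3\,\mathbb E[r_1r_2])^{1/2}$. Equations (A1), (A3) and (A5) give

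$$\|\nabla_i\nabla_{i+1}A_t\|\lesssim\langle t\rangle^{-1/2}|A|.$$

Let $\approx$ denote equality up to $O(\langle t\rangle^{-1/2}|A|)$, and put $B_i=\nabla_iA_t$. From $G_l^0A_t\approx n_lB_l$ we obtain

$$\nabla_iG_i^0A_t\approx-B_i,\qquad\nabla_iG_{i+1}^0A_t\approx X_{i+1}B_{i+1},\qquad G_{i+1}^0B_i\approx0.$$

Define $\hat G_lB=X_lG_l^0(X_lB)$. This generates contractions, and it equals $G_l^0$ with the sign of $L_l^\dagger BL_l$ reversed. Since $U_iB_iU_i=-B_i$, we have $\hat G_iB_i\approx0$.

Fix $k$ and set $d_i=S_{ki}B_i$ for $i\ge k$. For $i>k$, moving $S_{ki}$ through the generator exchanges $G_l^0$ and $\hat G_l$ at $l=k$ and $l=i$. It leaves the other $G^0_l$ unchanged. Only $O(1)$ of the terms $G_l(t)-G_l^0$ fail to commute with $\nabla_i$ or with multiplication by $S_{ki}$, and each contributes $O(\lambda|A|)$. Thus, for all $i\ge k$,

$$\dot d_i\approx\mathcal Kd_i+d_{i+1}-d_i,\qquad\mathcal K=\hat G_k+\sum_{l\ne k}G_l(t).$$

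The generator $\mathcal K$ does not depend on $i$. The propagator of this system is therefore a contraction composed with convolution in $i$ by the Poisson law $\pi_s$ of mean $s$. This law obeys $\sum_r|\pi_s(r)-\pi_s(r-1)|\lesssim\langle s\rangle^{-1/2}$. For $t\ge1$, integrating over the last $t_1=\sqrt t/2$ units of time gives

$$\|d_k-d_{k+1}\|\lesssim\big(t_1^{-1/2}+t_1^{1/2}t^{-1/2}\big)|A|\lesssim t^{-1/4}|A|.$$

For $t<1$, part (c) follows from (a). ∎

## Appendix B: Dilution of defects

In this appendix we describe the local structure of $\omega_t=e^{t\mathcal L_\lambda}\omega$ for an arbitrary initial state $\omega$. Let $J_k=\{k-R,\dots,k+2R\}$, and let $\rho_0^I$ be the restriction of $\rho_0$ to $I$.

Suppose first that $\Gamma_1=0$. Then $\mathcal V_l\rho_0$ is a linear combination of matrices $Z_D\bar P\rho_0$ and their adjoints, with $Z_D\bar P\ne1$ supported in $I_l$ and $|D|$ even. Since $\rho_0L_k^\dagger=0$, each is an eigenvector of $\mathcal L_{\mathcal C}$ with eigenvalue $-\kappa_{D\bar P}$. Dividing each coefficient by $\kappa_{D\bar P}$ defines a matrix $\eta_l$ with

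$$\mathcal L_{\mathcal C}\eta_l=-\mathcal V_l\rho_0. \tag{B1}$$

The sum $\sum_{|l-k|\le R}\eta_l$ is the tensor product of a matrix $\eta^{(k)}$ on $J_k$ with $\rho_0$ on the other cells.

**Lemma 4.** For every initial state,

(a) $q_t:=\max_{P\text{ fast}}\|\delta_P\omega_t\|_1\lesssim e^{-t/4}+\lambda$;

(b) $\nu_t:=\max_k\omega_t(n_k)\lesssim\langle t\rangle^{-1/2}$;

(c) $\omega_t(n_kn_l)\lesssim\langle t\rangle^{-3/4}$ for $0<l-k\le R$;

(d) if $\Gamma_1=0$, then $\big\|(1-E_{I_k})\big(\omega_t-\lambda\,\eta^{(k)}\otimes\mathrm{Tr}_{J_k}\omega_t\big)\big\|_1\lesssim\langle t\rangle^{-1}$.

*Proof.* Part (a) is the argument for Eq. (A4), applied in trace norm with a source of size $O(\lambda)$. For any interval $I$ of bounded length, twirling by $E_I$ and projecting onto zero defects gives

$$\|\omega_t-\rho_0^I\otimes\mathrm{Tr}_I\omega_t\|_1\lesssim q_t+\nu_t. \tag{B2}$$

The matrix $E_{I_l}\mathcal V_l\rho_0$ has trace norm at most $2\Gamma_1$. Hence any function $Y$ of the $X_k$ with $\|Y\|\le1$ obeys

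$$|\omega_t(\lambda\mathcal V_l^\dagger Y)|\lesssim\Gamma+\lambda(q_t+\nu_t). \tag{B3}$$

On such functions $\Psi_k$ is multiplicative, and it moves a string endpoint from $k$ to $k-1$. Under the parent dynamics, endpoints are therefore coalescing left-moving walkers.

Put $Y_{ab}=(1-S_{ab})/2$, so that $n_k=Y_{k-1,k}$. Only the $O(1)$ terms $\mathcal V_l^\dagger$ near an endpoint act nontrivially on $Y_{ab}$. Duhamel's formula gives

$$\nu_t\lesssim\langle t\rangle^{-1/2}+\int_0^t\langle t-s\rangle^{-1/2}(\Gamma+\lambda q_s+\lambda\nu_s)\,ds.$$

Part (b) follows from (a) and Eqs. (A1) and (A2). The right side of Eq. (B3) is then $O(\langle t\rangle^{-1})$.

A product $Y_{ab}Y_{cd}$ with $a<b\le c<d$ vanishes once two of the walkers $a,b,d$ meet. By Eq. (A3),

$$\omega_t(n_kn_l)\lesssim p_3(t)+\int_0^tp_3(t-s)\langle s\rangle^{-1}ds\lesssim\langle t\rangle^{-1}\log(2+t).$$

This proves (c).

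For (d), let $z_t=\lambda\eta^{(k)}\otimes\mathrm{Tr}_{J_k}\omega_t$ and $\mathcal V_{\rm near}=\sum_{|l-k|\le R}\mathcal V_l$. Split $\mathcal L_\lambda=\mathcal L_{\rm in}+\mathcal L_{\rm out}$ according to whether $I_l$ meets $J_k$. Apply Eq. (B2) on an interval containing the support of $\mathcal L_{\rm in}$. It gives $\|\mathcal L_{\rm in}\omega_t\|_1\lesssim\langle t\rangle^{-1/2}$. Together with Eq. (B1), it also gives, in trace norm,

$$\dot z_t=\mathcal L_{\rm out}z_t+O(\langle t\rangle^{-1}),\qquad\mathcal L_{\rm in}z_t=-\lambda\mathcal V_{\rm near}\omega_t+O(\langle t\rangle^{-1}).$$

Since $\lambda\mathcal V_{\rm near}z_t=O(\lambda^2)$, the difference $y_t=\omega_t-z_t$ obeys

$$\dot y_t=(\mathcal L_\lambda-\lambda\mathcal V_{\rm near})y_t+O(\langle t\rangle^{-1}).$$

For a fast generator $P$ in $I_k$, the Lindbladian in parentheses commutes with $\delta_P$ and damps its range at rate at least $1/2$. Thus $\|\delta_Py_t\|_1\lesssim\langle t\rangle^{-1}$, which proves (d). ∎

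## Appendix C: Replacement by a solvable perturbation

In this appendix we show that $G_k$ can be replaced by $G'_k$ between a dilute state and a smooth observable.

**Lemma 5.** There is a real number $v$, equal to $\lambda$ times a constant determined by $\mathcal V$, with the following property. Let $\Omega$ be an interval or the whole ring, and let $\Omega^+=\bigcup_{k\in\Omega}J_k$. For every $A$,

$$\Big\|e^{tG}\sum_{k\in\Omega}(G_k-G_k')A\Big\|\lesssim\big(\Gamma+\lambda\langle t\rangle^{-1/2}\big)\Big[|\Omega|\big(\mu(A)+\langle t\rangle^{-1/4}|A|\big)+|A|\Big]+\lambda\sum_{k\in\Omega^+}h_k(A).$$

*Proof.* An operator's norm is at most twice the largest modulus of its expectation values. It therefore suffices to bound the expectation of the sum in $\omega_t$. Abbreviate

$$\mathcal E=\big(\Gamma+\lambda\langle t\rangle^{-1/2}\big)\big(\mu(A)+\langle t\rangle^{-1/4}|A|\big).$$

In the $k$th term, replace $A$ by $\tilde A=E_{J_k}A$. This costs $O(\lambda\sum_{l\in J_k}h_l(A))$ and does not increase $|A|$ or $\mu(A)$.

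**Step 1: linear response.** For $i,p\in J_k$, telescoping gives $\nabla_i\tilde A=S_{pi}\nabla_p\tilde A+O(\mu(A))$. For $i\ne p$, both $S_{pi}$ and $\nabla_p\tilde A$ anticommute with $U_p$, so $\nabla_p\nabla_i\tilde A=O(\mu(A))$.

For a set $\Sigma$ of bonds inside $J_k$, let $\mathcal U_\Sigma=\prod_{i\in\Sigma}(1+\nabla_i)$ be conjugation by $\prod_{i\in\Sigma}U_i$. Expanding the product yields

$$(\mathcal U_\Sigma-1)\tilde A=\sum_{i\in\Sigma}S_{pi}\nabla_p\tilde A+O(\mu(A)). \tag{C1}$$

**Step 2: the classical part.** Let $\Pi_\sigma$ project onto the defect configuration $\sigma\subset I_k$. Since $\mathcal V_k$ preserves the trace and the parity,

$$E_{I_k}\mathcal V_k^\dagger\tilde A=\sum_\sigma\Pi_\sigma\sum_\Sigma r(\sigma,\Sigma)(\mathcal U_\Sigma-1)\tilde A.$$

The $r(\sigma,\Sigma)$ are bounded transition rates, and $\Sigma$ runs over sets of bonds inside $I_k$. All operators here commute with $\Pi_\sigma$, so errors are weighted by the probability $\omega_t(\Pi_\sigma)$. We multiply by $\lambda$ and use Eq. (C1) and Lemma 4(b,c) in three cases.

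- For $\sigma=\emptyset$, we have $\sum_\Sigma r(\emptyset,\Sigma)|\Sigma|=\Gamma_1$. Replacing $\Pi_\emptyset$ by $1$, the contribution is $\lambda\Gamma_1\omega_t(\nabla_k\tilde A)+O(\mathcal E)$.
- For $\sigma=\{p\}$, the string $S_{pi}$ equals $1$ for $i\ge p$ and $-1$ for $i<p$. Let $v_{p-k}$ be the resulting value of $\sum_\Sigma r(\{p\},\Sigma)\sum_{i\in\Sigma}S_{pi}$. Replacing $\Pi_{\{p\}}$ by $n_p$, the contribution is $\lambda v_{p-k}\,\omega_t(n_p\nabla_p\tilde A)+O(\mathcal E)$.
- Configurations with two or more defects contribute $O(\lambda\langle t\rangle^{-3/4}|A|)=O(\mathcal E)$.

**Step 3: the coherent part.** The remaining term is $\lambda\,\mathrm{Tr}[((1-E_{I_k})\omega_t)\mathcal V_k^\dagger\tilde A]$. If $\Gamma_1>0$, then $\lambda\lesssim\Gamma\lesssim\langle t\rangle^{-1}$. This term is then $O(\lambda q_t|A|)=O(\mathcal E)$.

If $\Gamma_1=0$, we insert Lemma 4(d), at a cost $O(\lambda\langle t\rangle^{-1}|A|)$. Since $\tilde A=E_{J_k}\tilde A$, only the matrix $E_{J_k}\mathcal V_k(1-E_{I_k})\eta^{(k)}$ enters. It is a traceless combination of even defect configurations. Equations (C1) and (B2) turn the term into

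$$\lambda^2\gamma\,\omega_t(\nabla_k\tilde A)+O(\mathcal E),\qquad\gamma=\mathrm{Tr}\big[m\,\mathcal V_k(1-E_{I_k})\eta^{(k)}\big].$$

We now show that $\gamma=\Gamma_2$. Let $\eta=\sum_l\eta_l$. Terms with $|l-k|>R$ are annihilated by $1-E_{I_k}$, so $\eta^{(k)}$ may be replaced by $\eta$.

Each component of $E_{I_k}\eta$ is odd under conjugation by some fast generator outside $I_k$. That conjugation commutes with $\mathcal V_k$ and fixes $m$, so $\mathrm{Tr}[m\mathcal V_kE_{I_k}\eta]=0$. Translation invariance then gives $N\gamma=\mathrm{Tr}[m\mathcal V\eta]$.

We have $m\Pi=0$, and $mK_{k\alpha}\Pi=0$ because $\Gamma_1=0$. Every matrix $y=y\Pi$ thus satisfies $\mathrm{Tr}[m\mathcal Vy]=-\mathrm{Tr}[myQ^\dagger]$. Components of $\eta$ with $D=\emptyset$ contribute zero. The other components are $-(b_{D\bar P}/\kappa_{D\bar P})Z_D\bar P\rho_0$ and their adjoints. By Eq. (7), each contributes $m(D)|b_{D\bar P}|^2/\kappa_{D\bar P}$. Hence $\gamma=\Gamma_2$.

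**Step 4: summation.** In both cases we have shown

$$\lambda\,\omega_t(\mathcal V_k^\dagger\tilde A)=\Gamma\omega_t(\nabla_k\tilde A)+\lambda\sum_{i=0}^Rv_i\,\omega_t(n_{k+i}\nabla_{k+i}\tilde A)+O(\mathcal E).$$

Choose $v=\lambda\sum_iv_i$, and recall that $G_k^0\tilde A=n_k\nabla_k\tilde A$. Restoring $A$ and writing $j_p=\omega_t(n_p\nabla_pA)$, we obtain

$$\omega_t\big((G_k-G'_k)A\big)=\lambda\sum_{i=0}^Rv_i\,(j_{k+i}-j_k)+O\Big(\mathcal E+\lambda\sum_{l\in J_k}h_l(A)\Big).$$

The first term telescopes when summed over $\Omega$. Each of the $O(1)$ boundary terms obeys $|j_p|\lesssim\nu_t|A|+h_p(A)$. ∎

## Appendix D: Proof of Proposition 2

In this appendix we apply Lemma 5 inside a window that follows the drift of a gradient. Fix a cell $j$ and a constant $\Lambda\ge2R+6$, and define

$$\Omega_s=\big\{k:\ |k-j-(1+v)s|\le\Lambda\langle s\rangle^{5/8}\big\}.$$

Let $A_u=e^{uG}A$. Let $A_u'$ be the hybrid evolution of $A$ that uses $G_k'$ at time $u$ exactly when $k\in\Omega_{T-u}$. Normalize $|A|=1$; if $|A|=0$, then $A$ is conserved.

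**Step 1: comparison of the two evolutions.** In this step, constants may also depend on $\Lambda$. Duhamel's formula reads

$$A_T-A_T'=\int_0^Te^{sG/2}\,e^{sG/2}\sum_{k\in\Omega_s}(G_k-G_k')A'_{T-s}\,ds.$$

The window moves at bounded speed and widens with $s$. So at most $O(1+r)$ cells of $\Omega_s^+$ have $\chi_k(T-s-r)=1$. Integrating Eq. (A4) gives

$$\sum_{k\in\Omega_s^+}h_k(A'_{T-s})\lesssim\langle s\rangle^{5/8}e^{-(T-s)/4}+\lambda.$$

Apply the smoothing bound of Lemma 3(a) to the first factor $e^{sG/2}$. Apply Lemmas 5 and 3(c) to the rest. Then

$$\begin{aligned}\|\nabla_j(A_T-A_T')\|&\lesssim\int_0^T\Big[\big(\Gamma\langle s\rangle^{1/8}+\lambda\langle s\rangle^{-3/8}\big)\big(\langle s\rangle^{-1/4}+\langle T-s\rangle^{-1/4}\big)\\&\qquad\qquad+\lambda\langle s\rangle^{1/8}e^{-(T-s)/4}+\lambda^2\langle s\rangle^{-1/2}\Big]ds\\&\lesssim\Gamma T^{7/8}+\lambda T^{3/8}+\lambda^2T^{1/2}\lesssim\Gamma^{1/8}.\end{aligned} \tag{D1}$$

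**Step 2: contraction inside the window.** Put $g_i(u)=\|\nabla_iA_u'\|$ and $h_i=h_i(A'_u)$. Suppose $\chi_i(u)=\chi_{i+1}(u)=0$. Then $\nabla_i$ commutes with every part of the generator except $G_i^0$ and $G_{i+1}^0$. We have $\nabla_i^2=-2\nabla_i$, and

$$\nabla_iG_i^0A'=-\nabla_iA'+O(h_i),$$

$$\nabla_iG_{i+1}^0A'=(1-n_{i+1})U_iBU_i-n_{i+1}B+O(h_{i+1}),\qquad B=\nabla_{i+1}E_{\{i+1\}}A'.$$

The main term in the last expression is block diagonal in $n_{i+1}$, so its norm is at most $g_{i+1}$. With an absolute constant $C$, it follows that

$$\dot g_i\le(1+v)(g_{i+1}-g_i)-2\Gamma g_i+C(h_i+h_{i+1}). \tag{D2}$$

Let $\xi_s$ be a walker that starts at $j$ and hops right at rate $1+v$. Stop it when $|\xi_s-j-(1+v)s|$ exceeds $\frac12\Lambda\langle s\rangle^{5/8}$. Kolmogorov's inequality on dyadic time intervals bounds the probability of stopping by $C\Lambda^{-2}\sum_{n\ge0}2^{-n/4}$.

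Before it stops, $\chi$ vanishes at cells $\xi_s$ and $\xi_s+1$ during the last $\langle s\rangle^{5/8}$ units of time up to $u=T-s$, or since $u=0$ if that is shorter. By Eq. (A4), at these cells

$$h_i\le e^{-(T-s)/4}+C_M\lambda\,e^{-\langle s\rangle^{5/8}/4}.$$

Integrate Eq. (D2) along the walk, using Lemma 3(a) if it stops. For $\Gamma<1/16$ this gives

$$g_j(T)\le C_0e^{-2\Gamma T}+C_M(\Lambda^{-2}+\lambda), \tag{D3}$$

where $C_0$ is independent of $M$ and $\Lambda$, and $C_M$ is independent of $\Lambda$.

**Step 3: choice of constants.** The cell $j$ was arbitrary, and Lemma 3(b) controls the fast generators. Equations (D1) and (D3) give

$$|A_T|\le C_0e^{-2M}+C_M\Lambda^{-2}+C_{M,\Lambda}\Gamma^{1/8}.$$

Choose $M$, then $\Lambda$, then $\lambda_0$, so that each term is at most $e^{-M}/3$. Then $|A_T|\le e^{-\Gamma T}|A|$. Iterating, and using Lemma 3(a) between multiples of $T$, proves Eq. (12). ∎

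## Appendix E: Scaling of the string order parameter

In this appendix we prove Theorem 1(II)(d). By uniqueness, $\rho$ is translation invariant. Define $\theta>0$ by

$$(1+v)(2\cosh\theta-2)=4\Gamma,$$

so that $\theta=2\sqrt\Gamma\,[1+O(\lambda)]$. For $G'=\sum_kG_k'$ and $a<b$,

$$G'S_{ab}=(1+v)\big(S_{a-1,b}+S_{a,b-1}-2\cosh\theta\,S_{ab}\big).$$

Fix $1\le s\le N/4$ and introduce

$$\phi(r)=\frac{e^{-\theta|r-s|}-e^{-\theta(r+s)}}{2\sinh\theta},\qquad A=\sum_a\sum_{1\le r\le N/3}\phi(r)S_{a,a+r}.$$

The function $\phi$ satisfies $\phi(0)=0$, $\phi(1)=e^{-\theta s}$ and

$$\phi(r+1)+\phi(r-1)-2\cosh\theta\,\phi(r)=-\delta_{rs}\qquad(r\ge1).$$

Summation by parts gives, up to an error exponentially small in $N$,

$$N^{-1}\rho(G'A)=(1+v)\big(e^{-\theta s}-C_{\rm I}(s)\big). \tag{E1}$$

Now set $\phi(r)=0$ for $r>N/3$, and put $\zeta=1-e^{-\theta s}$. We have $h(A)=0$ and $\nabla_kA=-2\sum_l\phi(|l-k|)S_{kl}$. Since $X_{k+1}S_{k+1,l}=S_{kl}$,

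$$|A|\lesssim\sum_r\phi(r)\lesssim\frac\zeta\Gamma,\qquad\mu(A)\lesssim\sum_r|\phi(r+1)-\phi(r)|\lesssim\frac\zeta{\sqrt\Gamma}.$$

Stationarity gives $\rho(G'A)=-\rho\big(e^{TG}(G-G')A\big)$. Apply Lemma 5 to the whole ring at $t=T$. It bounds the left side of Eq. (E1) by

$$O\big(\Gamma\mu(A)+\Gamma^{5/4}|A|\big)=O(\Gamma^{1/4}\zeta).$$

Finally, $\zeta\lesssim\min(1,\sqrt\Gamma s)$, and replacing $\theta$ by $2\sqrt\Gamma$ changes $e^{-\theta s}$ by $O(\lambda\zeta)$. Since $\lambda\lesssim\sqrt\Gamma$, this proves the scaling form. The defect density follows from $\rho(n_k)=(1-C_{\rm I}(1))/2$. ∎
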